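\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newtheorem{claim}{Claim}
\newtheorem*{remark}{Remark}

\begin{document}
\title{Packing Perfect Matchings With A Graph:\\ A Proof of Win's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a graph $G$, let $\sigma_{2}(G)$ be the least degree sum of two non-adjacent vertices. In 1982, Win conjectured that if $G$ has even order $n$ and $k\leq n-1$, then
\[\sigma_{2}(G)\geq n+k-2\]
forces $k$ edge-disjoint perfect matchings in $G$. The conjecture is known for small $k$, and it was recently confirmed for sufficiently large $n$. We prove it for every $n$ and $k$. The proof treats the conjecture as a packing problem and repairs a near-packing with edge-exchanges. The same method shows that a graph $G$ of even order whose complement is $t$-degenerate has $\delta(G)-t$ edge-disjoint perfect matchings, and that it has $\delta(G)$ of them when its complement is a forest.
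\end{abstract}

\section{Introduction}
We work with finite simple graphs. For a graph $G$ and a vertex $x$, we write $N_{G}(x)$ for the set of neighbors of $x$, and we put $N_{G}[x]=N_{G}(x)\cup\{x\}$ and $\deg_{G}(x)=|N_{G}(x)|$. The largest, smallest, and smallest positive degrees of $G$ are $\Delta(G)$, $\delta(G)$, and $\delta^{+}(G)$. We write $\overline{G}$ for the complement of $G$ and $G[X]$ for the subgraph induced by $X$. If $X$ and $Y$ are disjoint vertex sets, then $e_{G}(X,Y)$ counts the edges between them.

The complete and edgeless graphs of order $t$ are $K^{t}$ and $I^{t}$, and $K^{1,t}$ is the star with $t$ edges. A graph is \emph{$t$-degenerate} if each of its subgraphs has a vertex of degree at most $t$. For a function $f$ on the vertices we let $f(X)=\sum_{x\in X}f(x)$, and for a real number $a$ we let $a_{+}=\max\{a,0\}$.

Section~\ref{sec:win} states Win's conjecture and its history, and Section~\ref{sec:packing} translates it into a packing problem. Our main theorem opens Section~\ref{sec:contributions}. Two of its consequences appear in Section~\ref{sec:consequences}, and Section~\ref{sec:degenerate} treats degenerate graphs and forests. The proof of the main theorem occupies Section~\ref{sec:proof}.

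\subsection{Win's Conjecture}\label{sec:win}
Let $\sigma_{2}(G)$ be the minimum of $\deg_{G}(x)+\deg_{G}(y)$ over distinct non-adjacent vertices $x$ and $y$, with $\sigma_{2}(G)=\infty$ when $G$ is complete. Ore \cite{Ore1960} proved that a graph of order $n\geq 3$ with $\sigma_{2}(G)\geq n$ has a Hamilton cycle. When $n$ is even, this cycle splits into two perfect matchings. Win proposed that every further unit in the degree sum yields one more.

\begin{conjecture}[Win \cite{Win1982}]\label{conj:win}
Let $G$ be a graph of even order $n$, and let $1\leq k\leq n-1$. If
\begin{equation}\label{eq:win}
\sigma_{2}(G)\geq n+k-2,
\end{equation}
then $G$ has $k$ edge-disjoint perfect matchings.
\end{conjecture}

The bound is sharp for every $n$ and $k$. The complement of $K^{1,n-k}\cup I^{k-1}$ has $\sigma_{2}=n+k-3$ and has a vertex of degree $k-1$.

Ore's theorem gives the case $k=2$, and Win \cite{Win1982} proved the case $k=3$. Faudree, Rousseau, and Schelp \cite{Faudree1985} showed that $\sigma_{2}(G)\geq n+2t-2$ forces $t$ edge-disjoint Hamilton cycles when $n$ is large in terms of $t$. The strongest result we know of is due to Chang, Cheng, Wang, and Wei.

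\begin{theorem}[\cite{Chang2026}]\label{thm:large}
There is an $n_{0}$, independent of $k$, such that Conjecture~\ref{conj:win} holds for every even $n\geq n_{0}$.
\end{theorem}

For such $n$ they prove more, namely that the matchings can be grouped into $\lfloor k/2\rfloor$ Hamilton cycles, with one matching left over when $k$ is odd. The related question for regular graphs is the $1$-factorization conjecture, which was studied by Chetwynd and Hilton \cite{Chetwynd1985} and proved for large order by Csaba, K\"{u}hn, Lo, Osthus, and Treglown \cite{Csaba2016}.

\subsection{Packing Perfect Matchings}\label{sec:packing}
We will think of the non-edges of $G$ as a graph $H$ that the matchings have to avoid.

\begin{definition}
Let $H$ be a graph of even order. We say that \emph{$k$ perfect matchings pack with $H$} if $\overline{H}$ has $k$ edge-disjoint perfect matchings.
\end{definition}

The \emph{Ore-degree} $\theta(H)$ is the maximum of $\deg_{H}(x)+\deg_{H}(y)$ over the edges $xy$ of $H$, and it is zero if $H$ has no edges. See \cite{Kierstead2009} for its role in graph packing. When $H=\overline{G}$ has an edge we have $\theta(H)+\sigma_{2}(G)=2n-2$, so (\ref{eq:win}) says exactly that $\theta(H)\leq n-k$.

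Shook \cite{Shook2023} studied when some realization of a degree sequence packs with a given graph. In that language, Conjecture~\ref{conj:win} asks for a realization of $(k,\ldots,k)$ that packs with $H$ and also splits into perfect matchings. Shook obtained such a realization under a condition on the maximum degree.

\begin{theorem}[\cite{Shook2023}]\label{thm:shook}
Let $H$ be a graph of even order $n$, and let $2\leq k\leq n-1$. If $n\geq 2\Delta(H)+2(k-1)$, then $k$ perfect matchings pack with $H$.
\end{theorem}

Our starting point is the method behind the main theorem of \cite{Shook2023}. There, a minimal counterexample yields a near-packing in which all conflicts meet one vertex of smallest positive degree, and the conflicts are then removed with edge-exchanges. We choose this vertex in the fixed graph $H$ rather than in the realization, and we use exchanges that keep every matching perfect.

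\section{Our Contributions}\label{sec:contributions}
Our main result places no lower bound on $n$.

\begin{theorem}\label{thm:main}
Let $H$ be a graph of even order $n$, and let $1\leq k\leq n-1$. If
\begin{equation}\label{eq:main}
\theta(H)\leq n-k,
\end{equation}
then $k$ perfect matchings pack with $H$. Equivalently, Conjecture~\ref{conj:win} is true.
\end{theorem}
\begin{proof}
See Section~\ref{sec:proof}.
\end{proof}

The proof does not use Theorem~\ref{thm:large}, and it rests only on three classical theorems about matchings, factors, and edge-colorings. It does not produce the Hamilton cycles found in \cite{Chang2026}.

\subsection{Maximum Degree and Odd Order}\label{sec:consequences}
Since $\theta(H)\leq 2\Delta(H)$, we can replace the term $2(k-1)$ in Theorem~\ref{thm:shook} by $k$.

\begin{corollary}
If $H$ has even order $n\geq 2\Delta(H)+k$ and $1\leq k\leq n-1$, then $k$ perfect matchings pack with $H$.
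\end{corollary}

Theorem~\ref{thm:main} also has a version for odd order.

\begin{corollary}
Let $G$ be a graph of odd order $n$, and let $1\leq k\leq n$. If $\sigma_{2}(G)\geq n+k-3$, then $G$ has $k$ edge-disjoint matchings that each miss exactly one vertex, and no two of them miss the same vertex.
\end{corollary}
\begin{proof}
Add a vertex adjacent to all of $V(G)$. The new graph has $\sigma_{2}\geq (n+1)+k-2$, so it has $k$ edge-disjoint perfect matchings. Now delete the new vertex.
\end{proof}

\subsection{Degenerate Graphs and Forests}\label{sec:degenerate}
The first step of our proof does not need (\ref{eq:main}). It applies to every minimal obstruction.

\begin{definition}
Let $H$ be a graph of even order $n$, and let $1\leq k\leq n-1$. We call $H$ \emph{$k$-critical} if $k$ perfect matchings do not pack with $H$, but do pack with $H-e$ for every edge $e$ of $H$.
\end{definition}

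If $k$ perfect matchings do not pack with a graph, then it has a $k$-critical spanning subgraph. Every $k$-critical graph has an edge, because $K^{n}$ splits into $n-1$ perfect matchings.

\begin{theorem}\label{thm:critical}
If $H$ is a $k$-critical graph of order $n$, then $\Delta(H)+\delta^{+}(H)\geq n-k$. The inequality is strict when $\delta^{+}(H)=1$.
\end{theorem}
\begin{proof}
See Section~\ref{sec:near}.
\end{proof}

\begin{corollary}\label{cor:degenerate}
Let $G$ be a graph of even order. If $\overline{G}$ is $t$-degenerate, then $G$ has at least $\delta(G)-t$ edge-disjoint perfect matchings. If $\overline{G}$ is a forest, then $G$ has $\delta(G)$ edge-disjoint perfect matchings.
\end{corollary}
\begin{proof}
Let $n=|V(G)|$, and let $k$ be the number of matchings claimed, which we may assume is positive. If the claim fails, then $\overline{G}$ has a $k$-critical spanning subgraph $H$, and $\Delta(H)\leq n-1-\delta(G)$. In the first case $\delta^{+}(H)\leq t$, so $\Delta(H)+\delta^{+}(H)\leq n-k-1$. In the second case $\delta^{+}(H)=1$ and $\Delta(H)+\delta^{+}(H)\leq n-k$. Both contradict Theorem~\ref{thm:critical}.
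\end{proof}

Corollary~\ref{cor:degenerate} allows $\sigma_{2}(G)$ to be far below the bound in (\ref{eq:win}), so it is not covered by Theorem~\ref{thm:large} even for large $n$. The statement for forests is clearly best possible. In the first statement $\delta(G)-t$ cannot be replaced by $\delta(G)-t+2$, since the complement of $K^{t+1}\cup I^{t-1}$ has minimum degree $t-1$ and no perfect matching.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
We first state the three results that we use. The first is part of the Gallai--Edmonds Structure Theorem.

\begin{theorem}[Gallai and Edmonds, see \cite{Lovasz1986}]\label{thm:GE}
Suppose a maximum matching of a graph $F$ misses exactly one vertex. Let $D$ be the set of vertices missed by some maximum matching, and let $A$ be the set of vertices outside $D$ with a neighbor in $D$. Then $F[D]$ has exactly $|A|+1$ components, and each has odd order.
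\end{theorem}

\begin{theorem}[Lov\'{a}sz \cite{Lovasz1970}, in the form given in \cite{Heinrich1990}]\label{thm:factor}
Let $a$ and $b$ be integer functions on the vertices of a graph $F$ with $0\leq a(s)<b(s)$ for all $s$. Then $F$ has a spanning subgraph in which every vertex $s$ has degree between $a(s)$ and $b(s)$ if and only if every $B\subseteq V(F)$ satisfies
\[\sum_{s\in B}\big(a(s)-\deg_{F[B]}(s)\big)_{+}\leq b(V(F)-B).\]
\end{theorem}

\begin{theorem}[Vizing \cite{Vizing1964}, Fournier \cite{Fournier1973}]\label{thm:fournier}
If $\Delta(F)\leq c$ and no cycle of $F$ consists entirely of vertices of degree $c$, then $F$ has a proper edge-coloring with $c$ colors.
\end{theorem}

\subsection{Edge-Exchanges That Preserve Perfect Matchings}
An ordinary edge-exchange may destroy the partition of a regular graph into perfect matchings. We avoid this by making a chain of exchanges, all at the same two vertices. This operation is the multi-switch of Seacrest \cite{Seacrest2015}, which was developed further by Shook \cite{Shook2022}. We prove the form that we need.

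The \emph{leave} of a family of edge-disjoint perfect matchings on a set $V$ is the graph on $V$ formed by the pairs that lie in none of the matchings.

\begin{lemma}\label{lem:exchange}
Let $R$ be the leave of $t$ edge-disjoint perfect matchings on $V$, and let $x$ and $y$ be distinct vertices. There is a bijection $\phi_{xy}:N_{R}(x)-\{y\}\rightarrow N_{R}(y)-\{x\}$ with the following property. If $w'=\phi_{xy}(w)$ differs from $w$, then $xw'$ and $yw$ are not edges of $R$, and
\[R-xw-yw'+xw'+yw\]
is also the leave of $t$ edge-disjoint perfect matchings.
\end{lemma}
\begin{proof}
Form a digraph on $V-\{x,y\}$ with an arc from $a$ to $b$ whenever $ya$ and $xb$ lie in the same matching. A vertex $a$ has out-degree zero if $ya\in E(R)$ and out-degree one otherwise. It has in-degree zero if $xa\in E(R)$ and in-degree one otherwise. Thus, the components are directed cycles and directed paths, where a path may be a single vertex. The first vertices of the paths form $N_{R}(x)-\{y\}$, and the last vertices form $N_{R}(y)-\{x\}$. Let $\phi_{xy}$ send the first vertex of each path to its last vertex.

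Consider such a path $w=a_{0},a_{1},\ldots,a_{l}=w'$ with $l\geq 1$. For each $i<l$, take the matching that contains $ya_{i}$ and $xa_{i+1}$, and replace these two edges with $xa_{i}$ and $ya_{i+1}$. The $l$ matchings involved are distinct, and each remains perfect. In total they give up $yw$ and $xw'$, they take $xw$ and $yw'$ from $R$, and they use every other pair as often as before.
\end{proof}

\subsection{Near-Packings}\label{sec:near}
In this section $H$ is a $k$-critical graph with vertex set $V$ and order $n$. We let $G=\overline{H}$, $\Delta=\Delta(H)$, and $j=\delta^{+}(H)$, and we assume that
\begin{equation}\label{eq:assume}
\Delta+j\leq n-k.
\end{equation}
Fix a vertex $v$ with $\deg_{H}(v)=j$.

Given $k-1$ edge-disjoint perfect matchings of $G$, their \emph{free graph} is the spanning subgraph $Q$ formed by the unused edges of $G$. Their leave is the edge-disjoint union of $H$ and $Q$, and every vertex $s$ satisfies
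\begin{equation}\label{eq:degrees}
\deg_{Q}(s)=n-k-\deg_{H}(s)\geq j.
\end{equation}
No free graph has a perfect matching, since $k$ perfect matchings do not pack with $H$.

If $xw$ and $yw'$ in Lemma~\ref{lem:exchange} are both edges of $Q$, then the new leave still contains $H$. In that case $Q-xw-yw'+xw'+yw$ is again a free graph.

\begin{definition}
A \emph{near-packing} is a family of $k-1$ edge-disjoint perfect matchings of $G$ whose free graph has a matching that misses only $v$ and one other vertex.
\end{definition}

Near-packings exist. Indeed, if $u\in N_{H}(v)$, then $k$ perfect matchings pack with $H-uv$. One of them must contain $uv$, and the other $k-1$ form a near-packing.

For a near-packing with free graph $Q$, let $D$ be the set of vertices $x\neq v$ such that $Q-\{v,x\}$ has a perfect matching. For $Z\subseteq V$, let $\partial(Z)=e_{Q}(Z,V-Z)$. We call a non-empty set $Z$ \emph{thin} if $\partial(Z)<j$. We identify each component of $Q[D]$ with its vertex set.

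\begin{lemma}\label{lem:near}
Every near-packing has the following properties.
\begin{enumerate}[label=(\roman*)]
\item\label{near:degree} In $Q$, the vertex $v$ has no neighbor in $D$, and every other vertex has at most $j$ neighbors in $D$.
\item\label{near:sum} The components $X$ of $Q[D]$ have odd order and satisfy $\sum_{X}(j-\partial(X))\geq j$. In particular, one of them is thin.
\item\label{near:thin} Every thin set $Z\subseteq D$ has at least $j+1$ vertices, and it contains a vertex $x$ with $N_{Q}(x)\subseteq Z$ and $\deg_{Q}(x)=j$.
\end{enumerate}
\end{lemma}
\begin{proof}
An edge of $Q$ from $v$ to $D$ would complete a perfect matching of $Q$, so there is none. Suppose $s\neq v$ has more than $j$ neighbors in $D$. Since $\phi_{sv}$ is injective and $\deg_{H}(v)=j$, there is a $w\in N_{Q}(s)\cap D$ such that $w'=\phi_{sv}(w)$ lies in $N_{Q}(v)$. Then $w'\neq w$, so $Q-sw-vw'+sw'+vw$ is a free graph. It contains $vw$ and all of $Q-\{v,w\}$, and therefore it has a perfect matching. This contradiction proves \ref{near:degree}.

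Apply Theorem~\ref{thm:GE} to $Q-v$. The graph $Q[D]$ has $|A|+1$ components, all of odd order. By \ref{near:degree}, every edge of $Q$ that leaves a component ends in $A$, and there are at most $j|A|$ such edges. This proves \ref{near:sum}.

If $1\leq |Z|\leq j$, then (\ref{eq:degrees}) gives $\partial(Z)\geq |Z|(j+1-|Z|)\geq j$. Thus, a thin set $Z$ has $|Z|\geq j+1>\partial(Z)$, and some $x\in Z$ meets no edge of $Q$ that leaves $Z$. If $Z\subseteq D$, then \ref{near:degree} and (\ref{eq:degrees}) give $\deg_{Q}(x)=j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
There is nothing to prove unless (\ref{eq:assume}) holds. Take a near-packing and a thin component $X$ of $Q[D]$. By Lemma~\ref{lem:near}\ref{near:thin}, some vertex has degree $j$ in $Q$, and hence degree $n-k-j$ in $H$. Thus, $\Delta+j=n-k$. If $j=1$, then $Q[X]$ is connected, has at least two vertices, and has maximum degree at most one. So $|X|=2$, which contradicts Lemma~\ref{lem:near}\ref{near:sum}.
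\end{proof}

\subsection{Beginning of the Proof}
Suppose Theorem~\ref{thm:main} is false. Deleting edges preserves (\ref{eq:main}), so there is a $k$-critical counterexample $H$. Applying (\ref{eq:main}) to an edge at a vertex of maximum degree gives (\ref{eq:assume}), and we keep the notation of Section~\ref{sec:near}. By Theorem~\ref{thm:critical},
\begin{equation}\label{eq:tight}
\Delta+j=n-k\quad\text{and}\quad j\geq 2.
\end{equation}
Together with (\ref{eq:main}), this gives our first claim.

\begin{claim}\label{cl:neighbors}
If $\deg_{H}(x)=\Delta$, then $\deg_{H}(y)=j$ for every $y\in N_{H}(x)$.
\end{claim}

Let $g=\Delta-j$, and let $L$ be the set of isolated vertices of $H$. The rest of the proof depends on whether one of the following conditions holds.
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} $|L|\geq 2$.
\item\label{E2} $g\geq j$.
\item\label{E3} $g\geq 1$ and $n<3(j+1)+g$.
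\end{enumerate}
If one of them holds, then we use an edge-exchange to enlarge a small edge cut of the free graph. Exchanges were used to raise edge-connectivity by Edmonds \cite{Edmonds1964}, and later by Shook \cite{ShookConnected} in the search for $1$-factors. If none of them holds, then we delete a vertex and color the edges of a nearly regular subgraph. This device goes back to Chetwynd and Hilton \cite{Chetwynd1985}.

\subsubsection{One of \ref{E1}, \ref{E2}, and \ref{E3} holds}
Fix one of the three conditions that holds. If it is \ref{E1}, then let $P=L$. Otherwise, let $P=\{y\in V:\deg_{H}(y)=j\}$. For a near-packing and a non-empty set $U\subseteq V-P$, define
\[\mu(U)=\min\big(\{j\}\cup\{\partial(Y):\emptyset\neq Y\subseteq U\}\big).\]
We choose a near-packing that maximizes the sum of $\mu(U)$ over all such $U$. Let $Q$ be its free graph, and let $X$ be a thin component of $Q[D]$.

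\begin{claim}\label{cl:avoid}
$X\cap P=\emptyset$. Moreover, $\partial(X)=0$ in case \ref{E3}.
\end{claim}
\begin{proof}
By Lemma~\ref{lem:near}\ref{near:degree}, every vertex of $X$ has degree at most $j+\partial(X)\leq 2j-1$ in $Q$. By (\ref{eq:degrees}) and (\ref{eq:tight}), the vertices of $P$ have degree $\Delta+j\geq 2j$ in $Q$ in case \ref{E1}, and degree $\Delta\geq 2j$ in case \ref{E2}. This settles those two cases.

Consider case \ref{E3}. The set $N_{Q}[v]$ has $\Delta+1$ vertices and is disjoint from $D$. If $Q[D]$ had two thin components, then we would have $n\geq 2(j+1)+\Delta+1=3(j+1)+g$. So $X$ is the only thin component, and Lemma~\ref{lem:near}\ref{near:sum} forces $\partial(X)=0$. The vertices of $X$ now have degree at most $j$ in $Q$, while those of $P$ have degree $\Delta>j$.
\end{proof}

Let $Z$ be a minimal thin subset of $X$. By Lemma~\ref{lem:near}\ref{near:thin}, we can choose $x\in Z$ with $N_{Q}(x)\subseteq Z$ and $\deg_{Q}(x)=j$. Note that $\deg_{H}(x)=\Delta$.

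We will exchange an edge at $x$ with an edge outside $Z$. Such an exchange could shrink some other cut, so we first collect the vertices that it must avoid. Call a non-empty set $Y\subseteq V-(P\cup Z)$ \emph{attached} if
\[\partial(Y)=\mu(Y)\quad\text{and}\quad e_{Q}(Y,Z)\geq \frac{j-1}{2}.\]
Let $\hat{Z}$ be the union of $Z$ and all attached sets.

\begin{claim}\label{cl:closure}
$\partial(\hat{Z})\leq j+1$. Moreover, $\hat{Z}\subseteq X$ in case \ref{E3}.
\end{claim}
\begin{proof}
Start with $U=Z$ and add the attached sets to $U$ one at a time. If the next set $Y$ meets $U$, then $\partial(U\cap Y)\geq\mu(Y)=\partial(Y)$. The submodularity of edge cuts gives
\[\partial(U\cup Y)\leq \partial(U)+\partial(Y)-\partial(U\cap Y)\leq\partial(U).\]
If $Y$ is disjoint from $U$, then $\partial(Y)\leq j$ gives
\[\partial(U\cup Y)\leq\partial(U)+\partial(Y)-2e_{Q}(Y,Z)\leq\partial(U)+1.\]
The sets added in the second way are pairwise disjoint. Each receives at least $(j-1)/2>0$ of the at most $j-1$ edges that leave $Z$, so there are at most two of them. Thus, $\partial(\hat{Z})\leq\partial(Z)+2\leq j+1$.

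In case \ref{E3} no edge of $Q$ leaves $X$. An attached set $Y$ therefore satisfies
\[\partial(Y-X)\leq\partial(Y)-e_{Q}(Y,Z)<\mu(Y),\]
which forces $Y-X=\emptyset$.
\end{proof}

\begin{claim}\label{cl:partner}
There are $y\in P$ and $w\in N_{Q}(x)$ such that $w'=\phi_{xy}(w)$ lies in $N_{Q}(y)-\hat{Z}$.
\end{claim}
\begin{proof}
Call a pair $(y,w)\in P\times N_{Q}(x)$ \emph{usable} if $\phi_{xy}(w)\in N_{Q}(y)$. This makes sense because $x$ and $w$ lie in $Z$ and $y$ does not. Suppose the claim is false. Since $P\cap\hat{Z}=\emptyset$, each usable pair then gives an edge of $Q$ from $y\notin\hat{Z}$ to $\phi_{xy}(w)\in\hat{Z}$. Distinct pairs give distinct edges.

In case \ref{E1}, no vertex of $P$ has a neighbor in $H$, so all $j|P|\geq 2j$ pairs are usable. In the other two cases, consider any $y\in N_{H}(x)$. By Claim~\ref{cl:neighbors}, $y$ lies in $P$ and has only $j-1$ neighbors in $H$ other than $x$. Since $|N_{Q}(x)|=j$, some pair $(y,w)$ is usable. Thus, there are at least $\Delta$ usable pairs.

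In cases \ref{E1} and \ref{E2} we obtain $\partial(\hat{Z})\geq 2j\geq j+2$, which contradicts Claim~\ref{cl:closure}. In case \ref{E3} we obtain an edge of $Q$ from $P$ to $\hat{Z}\subseteq X$, which contradicts Claim~\ref{cl:avoid}.
\end{proof}

Take $y$, $w$, and $w'$ as in Claim~\ref{cl:partner}. We have $w'\neq w$ because $w\in Z$, so
\[Q'=Q-xw-yw'+xw'+yw\]
is a free graph. Since $x\in D$, the graph $Q-\{v,x\}$ has a perfect matching $M$. If $yw'\notin M$, then $M$ is a matching of $Q'$ that misses only $v$ and $x$. Otherwise, $M-yw'+xw'$ is a matching of $Q'$ that misses only $v$ and $y$. Thus, $Q'$ is the free graph of a near-packing. Let $\partial'$ and $\mu'$ be the functions defined by $Q'$.

\begin{claim}\label{cl:safe}
$\partial'(Y)\geq\mu(Y)$ for every non-empty $Y\subseteq V-P$.
\end{claim}
\begin{proof}
Since $y\notin Y$, checking the four changed edges shows that
\begin{equation}\label{eq:change}
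\partial'(Y)-\partial(Y)=
\begin{cases}
2 & \text{if } x,w\in Y \text{ and } w'\notin Y,\\
-2 & \text{if } x,w'\in Y \text{ and } w\notin Y,\\
0 & \text{otherwise.}
\end{cases}
\end{equation}
Suppose $\partial'(Y)<\mu(Y)$. Then $x,w'\in Y$ and $w\notin Y$, and $\partial(Y)\leq\mu(Y)+1$. Let $Y_{0}=Y-Z$, $Z_{1}=Z\cap Y$, and $Z_{2}=Z-Y$. These sets contain $w'$, $x$, and $w$, respectively. By the minimality of $Z$, both $\partial(Z_{1})$ and $\partial(Z_{2})$ are at least $j$. Therefore,
\begin{align}
\partial(Y)-\partial(Y_{0})&=\partial(Z_{1})-2e_{Q}(Z_{1},Y_{0})\notag\\
&\geq\partial(Z_{1})-2e_{Q}(Z_{1},V-Z)=\partial(Z_{2})-\partial(Z)\geq 1.\label{eq:uncross}
\end{align}
It follows that
\[\partial(Y_{0})+1\leq\partial(Y)\leq\mu(Y)+1\leq\mu(Y_{0})+1\leq\partial(Y_{0})+1,\]
so equality holds throughout. In particular, $\partial(Y_{0})=\mu(Y_{0})$, and the first line of (\ref{eq:uncross}) gives $2e_{Q}(Z_{1},Y_{0})=\partial(Z_{1})-1\geq j-1$. Thus, $Y_{0}$ is attached. This is a contradiction, since $w'\in Y_{0}$ and $w'\notin\hat{Z}$.
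\end{proof}

If $\emptyset\neq Y\subseteq U\subseteq V-P$, then Claim~\ref{cl:safe} gives $\partial'(Y)\geq\mu(Y)\geq\mu(U)$. Hence, $\mu'(U)\geq\mu(U)$ for every $U$. By (\ref{eq:change}), we have $\partial'(Z)=\partial(Z)+2$, and $\partial'(Y)\geq\partial(Y)\geq j$ for every non-empty proper subset $Y$ of $Z$. Thus, $\mu'(Z)>\partial(Z)=\mu(Z)$, which contradicts our choice of near-packing.

\subsubsection{None of \ref{E1}, \ref{E2}, and \ref{E3} holds}\label{sec:coloring}
We now have $|L|\leq 1$ and $g\leq j-1$, and either $g=0$ or $n\geq 3(j+1)+g$. Let $V_{0}=V-L$, and for $s\in V_{0}$ let $f(s)=\Delta-\deg_{H}(s)$. Thus, $0\leq f(s)\leq g$.

\begin{claim}\label{cl:hall}
Every $B\subseteq V_{0}$ satisfies
\[\sum_{s\in B}\big(f(s)-\deg_{G[B]}(s)\big)_{+}\leq f(V_{0}-B).\]
\end{claim}
\begin{proof}
See Section~\ref{sec:hall}.
\end{proof}

If $L\neq\emptyset$, then let $z$ be its only vertex. If $L=\emptyset$, then choose a vertex $u$ with $\deg_{H}(u)=\Delta$ and let $z\in N_{H}(u)$. Put $W=N_{H}(z)$. In the first case $W$ is empty. In the second case $u\in W$, and $|W|=j$ by Claim~\ref{cl:neighbors}. Let
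\[c=n-1-\Delta=k+j-1.\]

\begin{claim}\label{cl:subgraph}
$G-z$ has a spanning subgraph $J$ with the following properties.
\begin{itemize}
\item Every vertex of $J$ has degree $c-1$ or $c$.
\item At most $j-1$ vertices of $W$ have degree $c-1$ in $J$.
\item $J$ has a proper edge-coloring with $c$ colors.
\end{itemize}
\end{claim}
\begin{proof}
For $s\neq z$, let $b(s)=f(s)+1$ if $s\in W$, and let $b(s)=f(s)$ otherwise. Then
\begin{equation}\label{eq:b}
\deg_{G-z}(s)=c-1+b(s).
\end{equation}
Let $V^{*}$ consist of the vertices $s\neq z$ with $b(s)\geq 1$, except that we leave out $u$ when $L=\emptyset$. Note that $f$ vanishes outside $V^{*}\cup\{z\}$.

We check the condition of Theorem~\ref{thm:factor} for $G[V^{*}]$ with $a=b-1$. Given $B\subseteq V^{*}$, let $B'=(B\cup\{z\})\cap V_{0}$. Every $s\in B$ satisfies
\[b(s)-1-\deg_{G[B]}(s)\leq f(s)-\deg_{G[B']}(s),\]
because $b(s)-1=f(s)-1$ when $sz\in E(G)$ and $b(s)-1=f(s)$ otherwise. Applying Claim~\ref{cl:hall} to $B'$ gives
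\[\sum_{s\in B}\big(b(s)-1-\deg_{G[B]}(s)\big)_{+}\leq f(V_{0}-B')\leq b(V^{*}-B).\]
Thus, $G[V^{*}]$ has a spanning subgraph in which each $s$ has degree $b(s)-1$ or $b(s)$. Delete its edges from $G-z$. By (\ref{eq:b}), all degrees are now $c-1$ or $c$. When $L=\emptyset$, the vertex $u$ has degree $c$, since $b(u)=1$.

Next, delete the edges of a maximal matching on the vertices of degree $c$, again leaving out $u$ when $L=\emptyset$. Call the result $J$. The first two properties hold. Any edge of $J$ between two vertices of degree $c$ is incident with $u$, so Theorem~\ref{thm:fournier} gives the third.
\end{proof}

Consider a proper edge-coloring of $J$ with $c$ colors. Every vertex is missed by at most one color. Since $J$ has odd order, every color misses an odd number of vertices. We call a color \emph{good} if it misses exactly one vertex and that vertex is not in $W$, \emph{blocked} if it misses exactly one vertex and that vertex is in $W$, and \emph{short} if it misses at least three vertices. Choose the coloring to have as many good colors as possible.

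\begin{claim}\label{cl:good}
At most $j-1$ colors are not good.
\end{claim}
\begin{proof}
If there are $l$ short colors, then $c+2l\leq n-1$. Hence, $2l\leq\Delta\leq 2j-1$ and $l\leq j-1$. We may therefore assume that some color $\beta$ is blocked. Let $w\in W$ be the vertex that it misses.

By Claim~\ref{cl:subgraph}, at most $j-1$ colors miss a vertex of $W$. Thus, we may also assume that some short color $\alpha$ misses no vertex of $W$.

The component containing $w$ in the subgraph formed by the colors $\alpha$ and $\beta$ is a path from $w$ to another vertex $p$. Since $\beta$ misses only $w$, the vertex $p$ is missed by $\alpha$, and so $p\notin W$. Swap the two colors on this path. Now $\beta$ misses only $p$, so it has become good, and no color that was good has changed. This contradicts our choice of coloring.
\end{proof}

By Claim~\ref{cl:good}, there are at least $c-(j-1)=k$ good colors. If a good color misses $p$, then $zp\in E(G)$, and adding this edge turns the color class into a perfect matching of $G$. Different colors miss different vertices, so these matchings are edge-disjoint. Thus, $k$ perfect matchings pack with $H$, a contradiction. It remains only to prove Claim~\ref{cl:hall}.

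\subsubsection{Proof of Claim~\ref{cl:hall}}\label{sec:hall}
If $g=0$, then $f$ is zero and the claim is trivial. So we assume $1\leq g\leq j-1$, and therefore
\begin{equation}\label{eq:order}
|V_{0}|\geq n-1\geq 3j+g+2.
\end{equation}
Let $T=V_{0}-B$ and $m=|B|$. For $s\in B$, let $\tau(s)=|N_{H}(s)\cap T|$. Since $\deg_{G[B]}(s)=m-1-\deg_{H}(s)+\tau(s)$, the quantity $\xi(s)=f(s)-\deg_{G[B]}(s)$ satisfies
\[\xi(s)=\Delta+1-m-\tau(s)\quad\text{and}\quad\xi(s)\leq g.\]
We must show that $\sum_{s\in B}\xi(s)_{+}\leq f(T)$. We may assume $1\leq m\leq\Delta$, since otherwise the sum is zero.

We bound $f(T)$ by discharging. Give each $s\in V_{0}$ the charge $f(s)$. Every vertex $s$ with $f(s)>g/2$ then divides its surplus $f(s)-g/2$ equally among its neighbors in $H$. It sends at most $g/2$ in total, and at most $g/(2j)$ along each edge.

Suppose $f(p)<g/2$. By (\ref{eq:main}) and (\ref{eq:tight}), every $s\in N_{H}(p)$ has $f(s)+f(p)\geq g$. Hence, $s$ has surplus at least $g/2-f(p)$, and $\deg_{H}(s)<\deg_{H}(p)$. So $p$ receives at least $g/2-f(p)$ in total. Thus, every vertex of $V_{0}$ ends with charge at least $g/2$. If $\rho(s)$ is the charge that $s\in B$ sends to $T$, then
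\[f(T)\geq\frac{g}{2}(|V_{0}|-m)-\sum_{s\in B}\rho(s).\]
It is therefore enough to show that $\xi(s)_{+}+\rho(s)\leq g(|V_{0}|-m)/(2m)$ for each $s\in B$. Equivalently, we show that
\[\lambda(s)=m\left(1+\frac{2(\xi(s)_{+}+\rho(s))}{g}\right)\]
is at most $|V_{0}|$. There are three cases.

If $\xi(s)\leq 0$, then $\rho(s)\leq g/2$ gives $\lambda(s)\leq 2m\leq 2j+2g\leq 3j+g$.

Suppose $\xi(s)>0$ and $m=j+1+i$ with $0\leq i\leq g-1$. Then
\[\xi(s)+\rho(s)\leq g-i-\tau(s)+\frac{g\,\tau(s)}{2j}\leq g-i.\]
Since $m\geq g$, we obtain $\lambda(s)\leq 3m-2im/g\leq 3m-2i=3(j+1)+i\leq 3j+g+2$.

Finally, suppose $\xi(s)>0$ and $m=j+1-i$ with $i\geq 1$. Here $\xi(s)=g+i-\tau(s)\leq g$, so $\tau(s)\geq i$. Then
\[\xi(s)+\rho(s)\leq g+i-\tau(s)\left(1-\frac{g}{2j}\right)\leq g+\frac{gi}{2j}.\]
Since $m\leq j$, we obtain $\lambda(s)\leq 3m+im/j\leq 3m+i\leq 3j+1$.

In every case $\lambda(s)\leq|V_{0}|$ by (\ref{eq:order}). This proves Claim~\ref{cl:hall} and completes the proof of Theorem~\ref{thm:main}. \qed

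\end{document}
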